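\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}

\title{Stability transitions of NLS action ground-states on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the orbital stability of action ground-states of the focusing nonlinear Schr\"odinger equation depends on the frequency, on bounded domains of $\R^N$ with Dirichlet conditions. For the power $p=2+4/(N-1)$, which gives the cubic equation when $N=3$, we show that on smooth \emph{convex} domains the mass of the ground-state can follow any prescribed continuous profile, up to affine changes of variables and an arbitrarily small error. Thus the ground-state can gain and lose stability arbitrarily many times, and arbitrarily many stable standing waves can have the same mass.

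For every $L^2$-subcritical or critical power, we also construct almost convex domains with a stable--unstable--stable transition. On these domains, energy minimizers of the same mass can have different frequencies, and not every action ground-state minimizes the energy.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain with first Dirichlet eigenvalue $\lambda_1$. Let $2<p<2^*$, where $2^*=2N/(N-2)$ if $N\ge3$ and $2^*=\infty$ if $N=2$. We consider
\begin{equation}\label{NLS}\tag{NLS}
i\partial_t\psi+\Delta\psi+|\psi|^{p-2}\psi=0\quad\text{in }\Omega,\qquad \psi=0\quad\text{on }\partial\Omega .
\end{equation}
For $p=4$, this describes a laser beam in a hollow fibre ($N=2$) or an attractive condensate in a box trap ($N=3$).

The function $e^{i\lambda t}U$ solves \eqref{NLS} exactly when
\begin{equation}\label{stat}
-\Delta U+\lambda U=|U|^{p-2}U,\qquad U\in H^1_0(\Omega),
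\end{equation}
that is, when $U$ is a critical point of the action
\[
S_\lambda(U)=E(U)+\frac\lambda2\|U\|_2^2,\qquad E(U)=\frac12\|\nabla U\|_2^2-\frac1p\|U\|_p^p .
\]
For $\lambda>-\lambda_1$, the least action of a nontrivial solution is attained and equals
\begin{equation}\label{level}
\cS(\lambda)=\inf_{U\ne0}\max_{\tau>0}S_\lambda(\tau U)
=\frac{p-2}{2p}\left(\inf_{U\neq0}\frac{\|\nabla U\|_2^2+\lambda\|U\|_2^2}{\|U\|_p^2}\right)^{\frac p{p-2}} .
\end{equation}
Solutions at this level are called \emph{action ground-states}. They are positive up to a constant phase, and they minimize $S_\lambda$ on the Nehari manifold $\{U\neq0:S_\lambda'(U)U=0\}$. An \emph{energy ground-state} of mass $m$ is a minimizer of $E$ under the constraint $\|U\|_2^2=m$.

By a \emph{solution} of \eqref{NLS} we mean a weak solution $\psi\in L^\infty_{loc}([0,T);H^1_0)\cap W^{1,\infty}_{loc}([0,T);H^{-1})$ with $\|\psi(t)\|_2=\|\psi(0)\|_2$ and $E(\psi(t))\le E(\psi(0))$ for all $t$. Every datum in $H^1_0$ has such a solution, on a time interval depending only on its norm \cite[Theorem 3.3.5]{Caz}. We shall not need uniqueness.

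\begin{definition}[Orbital stability]
Let $\mathcal O=\{e^{i\theta}U:\theta\in\R\}$ and measure distances in $H^1$. We call $U$ \emph{stable} if, for each $\eta>0$, all solutions starting close enough to $\mathcal O$ stay within $\eta$ of $\mathcal O$. We call $U$ \emph{unstable} if, for some $\eta>0$, there are data arbitrarily close to $U$ from which no solution stays within $\eta$ of $\mathcal O$ for all $t\ge0$.
\end{definition}

The available stability results concern mostly the ball. Frequencies that are large or close to $-\lambda_1$ were studied in \cite{FM,FHK}. Noris, Tavares and Verzini \cite{NTV} proved that, in the ball, the mass of the positive solution increases along the whole branch if $p\le2+4/N$. For larger $p$, the mass increases at one end of the branch and decreases at the other (see also \cite{SZ}), and the computations in \cite{NTV} indicate a single change of stability. Agostinho, Correia and Tavares \cite{ACT} discovered that on two metric graphs the ground-state can change stability twice. They pointed out that no such example was known on a bounded Euclidean domain.

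\begin{definition}[Stability transition]
A compact interval of frequencies is \emph{regular} if, for each $\lambda$ in it, there is a unique positive action ground-state $U^\lambda$, the Dirichlet operator $L_+=-\Delta+\lambda-(p-1)(U^\lambda)^{p-2}$ has trivial kernel, and $\lambda\mapsto U^\lambda\in H^1_0$ is $C^1$. We then write
\[
\Theta(\lambda)=\|U^\lambda\|_2^2 .
\]
Following \cite{ACT}, an \emph{SUS-transition} occurs if a regular interval contains three disjoint subintervals on which, from left to right, $U^\lambda$ is stable, unstable and stable. USU-transitions are defined in the same way.
\end{definition}

One might expect convex domains to behave like the ball. For instance, in the plane, convexity forces \eqref{stat} with $\lambda=0$ to have only one positive solution \cite{CLPZZ,BCDT}. Our first result shows that convexity puts no restriction on the pattern of stability.

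\begin{theorem}\label{thm:convex}
Let $N\ge2$ and $p=2+\frac4{N-1}$. Given $f\in C([0,1])$ and $\delta>0$, there exist a smooth bounded convex domain $\Omega\subset\R^N$, a regular interval $[\lambda_-,\lambda_+]$ and constants $a,b>0$ such that
\[
\left|\frac{\Theta\big(\lambda_-+\tau(\lambda_+-\lambda_-)\big)-a}{b}-f(\tau)\right|<\delta\qquad\text{for all }\tau\in[0,1].
\]
\end{theorem}

\begin{corollary}\label{cor:convex}
Let $N,p$ be as above and $k\in\mathbb N$. There exist a smooth bounded convex domain, a regular interval and an interval of masses with the following property. For almost every mass $m$ in the latter, the regular interval contains frequencies $\lambda^1<\dots<\lambda^{2k}$ such that
\begin{enumerate}
\item $\Theta(\lambda^j)=m$ for every $j$;
\item for $\lambda$ near $\lambda^j$, $U^\lambda$ is unstable if $j$ is odd and stable if $j$ is even.
\end{enumerate}
In particular, both SUS- and USU-transitions occur for the cubic equation on convex domains of $\R^3$.
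\end{corollary}

The guiding idea comes from \cite{ACT}. There, the slope of the mass is written as a scaling term plus a geometric term. The first vanishes at the $L^2$-critical power, and a small change of $p$ makes the two compete. We apply this to the critical power of dimension $N-1$, in a domain of small thickness $\eps$. The thickness takes over the role of the change in $p$. There are three steps.
\begin{enumerate}
\item We reduce the problem to a soliton on $\R^{N-1}$ in a weak potential $V$, which is convex when the domain is. This gives uniqueness and nondegeneracy for $\lambda=\nu-\eps^{-2}$, with $\nu$ of order one.
\item We obtain the expansion
\begin{equation}\label{intro:mass}
\eps^{-1}\Theta(\nu-\eps^{-2})=m_0+2\eps^2\left(\frac{d}{d\nu}W(\nu^{-1/2})-2\kappa\nu\right)+o(\eps^2).
\end{equation}
Here $m_0,\kappa>0$ are constants, and $W(\ell)$ is the least potential energy of a soliton of width $\ell$.
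\item We show that, with $V$ convex, $W$ can approximate \emph{any} increasing convex function. A steep wall keeps the soliton at a distance from it that is a large multiple of $\ell$. As $\ell$ changes, the soliton therefore travels over a profile of our choice.
\end{enumerate}

For $p\le2+4/N$, transitions are tied to two questions on prescribed masses. Every energy ground-state is an action ground-state \cite{DST23,JL}; does the converse hold? Does the mass of an energy ground-state determine its frequency? Both answers are positive in the ball \cite{NTV}. Counterexamples are known on metric graphs \cite{DST20,Dov} and on polygons with Neumann conditions \cite{DSTe}. The critical-exponent argument of \cite{Dov} fails under Dirichlet conditions, and the phenomenon was not expected there \cite[Remark 4.2]{Dov}. Our second result answers both questions negatively for the Dirichlet problem.

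\begin{theorem}\label{thm:sub}
Let $N\ge2$, $2<p<\min\{6,2^*\}$ and $\delta\in(0,1)$. There is a smooth bounded star-shaped domain $\Omega\subset\R^N$, with $(1-\delta)K\subset\Omega\subset K$ for some convex set $K$, such that:
\begin{enumerate}
\item an SUS-transition occurs;
\item if $p\le2+4/N$, some action ground-states are not energy ground-states, and there are two positive energy ground-states with the same mass and different frequencies.
\end{enumerate}
\end{theorem}

\begin{remark}
Uniqueness of the action ground-state is proved only on the intervals that we construct. The domain in Theorem \ref{thm:sub} depends on $p$. We do not know whether that domain can be taken convex when $p\le2+4/N$, and we make no claim about balls or rectangles.
\end{remark}

\begin{remark}
Several tools are borrowed. The reduction is of the type used in \cite{FW,ABC}. The effect of a weak potential on the critical mass was computed in \cite{LW,PPVV}. Effective potentials in thin domains are classical \cite{FS}, and the focusing effect of transverse modes, here the term $-2\kappa\nu$, is known in physics \cite{SCKB}. Step 3 was suggested by the exponentially weak repulsion between a spike and a Dirichlet boundary \cite{NW}.
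\end{remark}

Section \ref{sec:GSS} contains the stability criterion and a criterion for non-uniqueness at fixed mass. Section \ref{sec:prelim} recalls the limit problem and introduces the thin domains. Section \ref{sec:thin} carries out the reduction and computes the mass. Theorem \ref{thm:convex} and Corollary \ref{cor:convex} are proved in Section \ref{sec:convex}, and Theorem \ref{thm:sub} in Section \ref{sec:sub}.

\section{Grillakis--Shatah--Strauss theory for weak solutions}\label{sec:GSS}

We write $\langle f,g\rangle=\mathrm{Re}\int f\bar g$, and use the same symbol for duality pairings. On a regular interval, $\cS'=\Theta/2$ and $L_+\partial_\lambda U^\lambda=-U^\lambda$. The next criterion is that of \cite{GSS}. Since we do not assume well-posedness, we give a proof, along the lines of \cite{Sha,SS,Ohta}.

\begin{theorem}[Vakhitov--Kolokolov criterion]\label{thm:VK}
Let $\lambda$ be an interior point of a regular interval.
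\begin{enumerate}
\item If $\Theta'(\lambda)>0$, then $U^\lambda$ is stable.
\item If $\Theta'(\lambda)<0$, then $U^\lambda$ is unstable and is not an energy ground-state.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $U=U^\lambda$. Solutions are continuous in $L^p$ and weakly continuous in $H^1_0$.

\smallskip\noindent\emph{Item 1.} The quantity $\|U^{\lambda'}\|_p^p=\frac{2p}{p-2}\cS(\lambda')$ is strictly increasing in $\lambda'$. By \eqref{level}, $S_{\lambda'}(\psi)\ge\cS(\lambda')$ whenever $\|\psi\|_p=\|U^{\lambda'}\|_p$. Let $\psi_k$ be solutions with $\psi_k(0)\to U$, and fix a small $\eta>0$. If $\|\psi_k(t)\|_p=\|U^{\lambda\pm\eta}\|_p$ at some time, then
\[
\cS(\lambda\pm\eta)\le S_{\lambda\pm\eta}(\psi_k(0))=\cS(\lambda)\pm\eta\cS'(\lambda)+o(1).
\]
This is false for large $k$, because $\cS''(\lambda)>0$. Hence $\|\psi_k(t)\|_p\to\|U\|_p$ uniformly in $t$. Since also $S_\lambda(\psi_k(t))\le\cS(\lambda)+o(1)$, every sequence $\psi_k(t_k)$ minimizes the quotient in \eqref{level}. By the compact embedding in $L^p$ and the uniqueness of $U$, its $H^1$-distance to $\mathcal O$ tends to zero.

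\smallskip\noindent\emph{Item 2.} Set $c=2\Theta/\Theta'<0$ and $v=U-c\,\partial_\lambda U^\lambda$. Then
\[
\langle v,U\rangle=0,\qquad \langle L_+v,v\rangle=-(p-2)\|U\|_p^p+c\,\Theta<0 ,
\]
so $U$ is not an energy ground-state. Since $L_+\ge0$ on the tangent space to the Nehari manifold, $v$ is transversal to this manifold.

For $\psi$ near $\mathcal O$, choose $\theta$ so that $\tilde\psi=e^{-i\theta}\psi$ satisfies $\int\tilde\psi U>0$. Put
\[
q=v-\frac{\langle\tilde\psi,v\rangle}{\langle\tilde\psi,U\rangle}U,\qquad P(\psi)=\langle S_\lambda'(\tilde\psi),q\rangle .
\]
Fix $\tau_0>0$ small and then a small neighbourhood of $\mathcal O$. For $\psi$ in it, $\tau\mapsto S_\lambda(\tilde\psi+\tau q)$ is concave on $[-\tau_0,\tau_0]$, and $\tilde\psi+\tau q$ lies on the Nehari manifold for some such $\tau$. Therefore
\begin{equation}\label{key}
\cS(\lambda)\le S_\lambda(\psi)+\tau_0|P(\psi)|.
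\end{equation}
The data $U+\sigma v$, with $\sigma\neq0$ small, have action below $\cS(\lambda)$. Suppose that a solution with such a datum stays in the neighbourhood for all $t\ge0$. By \eqref{key}, the continuous function $P(\psi(t))$ stays away from zero. For real $g\in H^1_0$,
\[
\frac d{dt}\,\mathrm{Im}\int\tilde\psi g=-\langle E'(\tilde\psi)+\dot\theta\tilde\psi,g\rangle ,
\]
and this vanishes for $g=U$. As $\langle\tilde\psi,q\rangle=0$, we get $\frac d{dt}\mathrm{Im}\int\tilde\psi v=-P(\psi(t))$. This contradicts the boundedness of $\int\tilde\psi v$.
\end{proof}

\subsection{A general criterion for non-uniqueness at fixed mass}

Let $p\le2+4/N$. The least action on $\R^N$ is a multiple of $\lambda^{\frac p{p-2}-\frac N2}$, and this exponent is at least $1$. Hence $\cS(\lambda)\ge c_*\lambda$ for $\lambda\ge1$, with $c_*=c_*(N,p)>0$. The next lemma rests on the duality between action and energy from \cite{DST23,JL}.

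\begin{lemma}\label{lem:nonunique}
Let $p\le2+4/N$, and let $\lambda_*$ be an interior point of a regular interval. Suppose that $\Theta'(\lambda_*)<0$ and $\cS(\lambda_*+\frac12)<c_*/3$. Then there are two positive energy ground-states of equal mass, with frequencies on opposite sides of $\lambda_*$.
\end{lemma}

\begin{proof}
Extend $\cS$ by zero for $\lambda\le-\lambda_1$. By \eqref{level}, $\cS$ is continuous, and $\cS(\lambda)=o(\lambda+\lambda_1)$ as $\lambda\downarrow-\lambda_1$. For $0<m<2c_*$, the function $g_m(\lambda)=\cS(\lambda)-\lambda m/2$ is thus coercive, and its minimum points exceed $-\lambda_1$.

Let $\lambda$ be a minimum point and $U$ an action ground-state with this frequency. The function $\lambda'\mapsto\max_\tau S_{\lambda'}(\tau U)$ touches $\cS$ from above at $\lambda$, with derivative $\|U\|_2^2/2$. So $\|U\|_2^2=m$ and $E(U)=\min g_m$. Any $v$ of mass $m$ satisfies $S_{\lambda'}'(v)v=0$ for some $\lambda'\in\R$, and then $E(v)\ge g_m(\lambda')$. Hence $U$ is an energy ground-state.

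Since $\cS''(\lambda_*)<0$, the point $\lambda_*$ never minimizes $g_m$. For small $m$, we have $g_m>g_m(-\lambda_1)$ on $[\lambda_*,\infty)$. For $m_1=5\cS(\lambda_*+\frac12)<2c_*$ and $\lambda\le\lambda_*$, we have
\[
g_{m_1}(\lambda_*+\tfrac12)<-\lambda_*m_1/2\le g_{m_1}(\lambda).
\]
Consider the set of $m\in(0,m_1]$ for which $g_m$ has a minimum point to the left of $\lambda_*$, and the corresponding set for the right. These sets are relatively closed, nonempty, and cover $(0,m_1]$. Therefore they meet.
\end{proof}

\section{Review of known results and thin domains}\label{sec:prelim}

Write $N=d+n$ with $d,n\ge1$. From now on, all functions are real-valued. Let $\omega=\{|y|<r_0\}\subset\R^n$ be the ball with first Dirichlet eigenvalue $1$, and let $e>0$ be the corresponding eigenfunction with $\|e\|_2=1$. Set
\[
\gamma=\int_\omega e^p,\qquad \alpha=\frac2{p-2}-\frac d2 .
\]
We use the following classical facts \cite{GNN,Kwong,CGNT,Lions}.

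\begin{theorem}\label{thm:Q}
For $\nu>0$, the equation $-\Delta Q+\nu Q=\gamma Q^{p-1}$ has a unique positive radial solution in $H^1(\R^d)$, namely $Q_\nu(x)=\nu^{1/(p-2)}Q_1(\sqrt\nu x)$. Moreover:
\begin{enumerate}
\item $Q_1$ is strictly radially decreasing, $Q_1(x)=e^{-|x|+o(|x|)}$ at infinity, and its first and second derivatives decay exponentially;
\item the kernel of $\cL=-\Delta+\nu-(p-1)\gamma Q_\nu^{p-2}$ is spanned by the $\partial_jQ_\nu$, and $\langle\cL b,b\rangle\ge c\|b\|_{H^1}^2$ if $b$ is $L^2$-orthogonal to $Q_\nu^{p-1}$ and to all $\partial_jQ_\nu$;
\item $Q_\nu$ minimizes the associated action on the Nehari manifold, and every nonnegative minimizing sequence converges to $Q_\nu$ in $H^1$ after translations.
\end{enumerate}
\end{theorem}

We denote this least action by $\cS_0(\nu)$. We set $m_0=\|Q_1\|_2^2$, so that $\|Q_\nu\|_2^2=m_0\nu^\alpha$.

\subsection{Explicit expression for the action}

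Let $V$ satisfy the following condition.
\begin{itemize}
\item[$(H)$] $V\in C^\infty(\R^d)$ is nonnegative and tends to $+\infty$ at infinity, and $V,\nabla V,D^2V$ are polynomially bounded.
\end{itemize}
For small $\eps>0$, put $R=(\log\eps)^2$ and $h=1-\eps^4V/2$. Note that $\eps R^k\to0$ and $\eps^{-k}e^{-cR}\to0$ for all $k,c>0$. Let $\Sigma_\eps$ be any domain with
\[
\{|x|<R\}\times\omega\ \subset\ \Sigma_\eps\ \subset\ \{|x|<2R\}\times\omega ,
\]
and define
\begin{equation}\label{domain}
\Omega_\eps=\{(x,\eps h(x)y):(x,y)\in\Sigma_\eps\}.
\end{equation}
To $U\in H^1_0(\Omega_\eps)$ we associate $u(x,y)=h(x)^{n/2}U(x,\eps h(x)y)$. It belongs to $X_\eps=H^1_0(\Sigma_\eps)$, and we extend it by zero to $\R^d\times\omega$. We take $\lambda=\nu-\eps^{-2}$, with $\nu\in[\frac12,2]$. Then $\|U\|_2^2=\eps^n\|u\|_2^2$ and $S_\lambda(U)=\eps^nI(u)$, where
\[
I(u)=\int\frac12\Big|\nabla_xu-\frac{\nabla h}h\Big(\frac n2u+y\cdot\nabla_yu\Big)\Big|^2
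+\frac{h^{-2}|\nabla_yu|^2-u^2}{2\eps^2}+\frac\nu2u^2-\frac{h^{n(1-p/2)}}p|u|^p .
\]
Introduce
\[
T_x[u]=\int_\omega(|\nabla_yu|^2-u^2)\,dy\ge0,\qquad T[u]=\int_{\R^d}T_x[u]\,dx,\qquad
\mathfrak q[u]=\|\nabla_xu\|_2^2+\nu\|u\|_2^2+\eps^{-2}T[u].
\]
Expanding $h$, we find
\begin{equation}\label{split}
I(u)=I^0(u)+\frac{\eps^2}2\int V|\nabla_yu|^2+I^1(u),\qquad I^0(u)=\frac12\mathfrak q[u]-\frac1p\|u\|_p^p .
\end{equation}
Here $I^1$ is the integral of a quadratic form in $(u,\nabla u)$ plus a multiple of $|u|^p$. It does not depend on $\nu$. Its coefficients and their first $x$-derivatives are $O(\eps^3)$ on $\Sigma_\eps$. Also, $\eps^2V\to0$ uniformly on $\Sigma_\eps$.

We give $X_\eps$ the norm $\|u\|_\eps^2=\|u\|_{H^1}^2+\eps^{-2}T[u]$. The quadratic parts of $I$ and $I^0$ are uniformly equivalent to $\|u\|_\eps^2$. In particular $\lambda>-\lambda_1(\Omega_\eps)$, so action ground-states exist.

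Every $u\in H^1_0(\R^d\times\omega)$ splits as $u=a(x)e(y)+u^\perp$, with $u^\perp(x,\cdot)\perp e$. This splitting is orthogonal for $\mathfrak q$, and $T[ae,\cdot\,]=0$. By the spectral gap of $\omega$ and interpolation, there is $\vartheta>0$ such that
\begin{equation}\label{perp}
\|u^\perp\|_2\le C\eps\|u^\perp\|_\eps,\qquad \|u^\perp\|_p\le C\eps^\vartheta\|u^\perp\|_\eps .
\end{equation}

Finally, let $\zeta\in H^1_0(\omega)$ solve $(-\Delta-1)\zeta=e^{p-1}-\gamma e$ with $\zeta\perp e$. Since $\zeta\ne0$, we have $\beta:=\int e^{p-1}\zeta=\int(|\nabla\zeta|^2-\zeta^2)>0$. The two functions that govern the mass are
\begin{equation}\label{RB}
\cR(\nu,s)=\frac12\int_{\R^d}V(x)Q_\nu(x-s)^2dx,\qquad
\cB(\nu)=\frac\beta2\int_{\R^d}Q_\nu^{2p-2}=\kappa\nu^{2+\alpha},
\end{equation}
where $s\in\R^d$ and $\kappa>0$.

\section{Action ground-states in thin domains}\label{sec:thin}

\subsection{Reduction to the position of the soliton}

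Fix $s_*>0$. In this subsection, all estimates are uniform for $(\nu,s)$ in $\mathcal P=[\frac12,2]\times\{|s|\le s_*\}$. Let $\chi\in C_c^\infty(\{|x|<1\})$ equal $1$ for $|x|\le\frac12$, and put $\chi_R=\chi(\cdot/R)$. Define
\[
\phi=Q_\nu(x-s)e(y),\qquad w=Q_\nu(x-s)^{p-1}\zeta(y),\qquad \tilde u=\chi_R(\phi+\eps^2w)\in X_\eps .
\]
Fix a radial nonincreasing $Z\in C_c^\infty(\R^d)$, $Z\ne0$, and put $Z_j=(\partial_jZ)(x-s)e(y)$. Then $\langle\phi,Z_j\rangle=0$, and $\langle\partial_{x_i}\phi,Z_j\rangle=c_\nu\delta_{ij}$ with $c_\nu>0$. We look for $(u,\mu)\in X_\eps\times\R^d$ such that
\begin{equation}\label{LS}
I'(u)=\sum_j\mu_jZ_j,\qquad \langle u,Z_j\rangle=0\quad(1\le j\le d).
\end{equation}
The linearization of this system at $u$ is
\[
\mathcal M_u(v,\sigma)=\Big(I''(u)v-\sum_j\sigma_jZ_j,\ (\langle v,Z_j\rangle)_j\Big),\qquad \mathcal M_u:X_\eps\times\R^d\to X_\eps'\times\R^d .
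\]

\begin{lemma}\label{lem:inv}
For small $\eps$, the operator $\mathcal M_{\tilde u}$ is invertible, and its inverse is uniformly bounded.
\end{lemma}

\begin{proof}
The operator is Fredholm of index zero, so it suffices to bound it from below. Suppose that along a sequence $\eps\to0$, with $(\nu,s)$ convergent, we have $\|v\|_\eps+|\sigma|=1$ and $\mathcal M_{\tilde u}(v,\sigma)\to0$. By \eqref{perp}, we may assume that $v\rightharpoonup b(x-s)e(y)$ in $H^1$ and $\sigma\to\bar\sigma$. Testing with $\varphi(x)e(y)$, $\varphi\in C_c^\infty(\R^d)$, gives
\[
\cL b=\sum_j\bar\sigma_j\partial_jZ,\qquad \langle b,\partial_jZ\rangle=0 .
\]
Pairing with $\partial_jQ_\nu$ yields $\bar\sigma=0$, and then $b=0$ by Theorem \ref{thm:Q}. Hence $\int|\tilde u|^{p-2}v^2\to0$. Testing with $v$ now gives $\|v\|_\eps\to0$, a contradiction.
\end{proof}

Below, $\partial$ stands for $\partial_\nu$ or for one of the $\partial_{s_k}$.

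\begin{proposition}\label{prop:LS}
There is $\delta_0>0$ such that, for small $\eps$ and $(\nu,s)\in\mathcal P$, system \eqref{LS} has exactly one solution with $\|u-\phi\|_{H^1}\le\delta_0$. This solution $(u_\eps,\mu_\eps)$ is $C^1$ in $(\nu,s)$, the operator $\mathcal M_{u_\eps}$ is invertible, and
\begin{equation}\label{est}
\|u_\eps-\tilde u\|_\eps+|\mu_\eps|\le C\eps^2,\qquad \|\partial u_\eps\|_\eps\le C .
\end{equation}
Along every sequence $\eps\to0$ with $(\nu,s)$ convergent, $\partial u_\eps\rightharpoonup\partial\phi$ in $H^1$.
\end{proposition}

\begin{proof}
By the equations for $Q_\nu$ and $\zeta$,
\[
(I^0)'(\phi+\eps^2w)=\eps^2(-\Delta_x+\nu)w+\phi^{p-1}-|\phi+\eps^2w|^{p-2}(\phi+\eps^2w),
\]
which is $O(\eps^2)$ in $H^{-1}$. The cutoff produces an error $O(\eps^{-1}e^{-cR})$, and $V\nabla_y\tilde u$ is bounded in $L^2$. Hence $\|I'(\tilde u)\|_{X_\eps'}\le C\eps^2$. Moreover, $\langle\tilde u,Z_j\rangle=0$.

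On bounded sets of $H^1$ we have
\[
\|\mathcal M_u-\mathcal M_{\tilde u}\|\le C\|u-\tilde u\|_{H^1}^{\min\{1,p-2\}} .
\]
By Lemma \ref{lem:inv} and the contraction principle, there is a solution satisfying the first estimate in \eqref{est}. The difference of two solutions in the ball of radius $\delta_0$ is annihilated by an average of operators $\mathcal M_u$. For small $\delta_0$ this average is invertible, which proves uniqueness. The implicit function theorem gives the $C^1$ dependence, with
\begin{equation}\label{dLS}
\mathcal M_{u_\eps}(\partial u_\eps,\partial\mu_\eps)=\Big(-(\partial\nu)u_\eps+\sum_j\mu_{\eps,j}\partial Z_j,\ (-\langle u_\eps,\partial Z_j\rangle)_j\Big).
\end{equation}
The right-hand side is bounded, and so is $(\partial u_\eps,\partial\mu_\eps)$. We pass to the limit in \eqref{dLS} as in Lemma \ref{lem:inv}. The limit system has only one solution, which is $(\partial\phi,0)$.
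\end{proof}

The matrix $G_{jk}=\langle\partial_{x_j}u_\eps,Z_k\rangle$ tends to $c_\nu\delta_{jk}$. Define the $C^1$ map
\[
F_\eps(\nu,s)=-\eps^{-2}G\mu_\eps\in\R^d .
\]
Then $u_\eps(\nu,s)$ is a critical point of $I$ if and only if $F_\eps(\nu,s)=0$.

\begin{lemma}\label{lem:force}
As $\eps\to0$, $F_\eps\to\nabla_s\cR$ in $C^1(\mathcal P)$.
\end{lemma}

\begin{proof}
Write $u=u_\eps$ and $I(u)=\int\Lambda(x,y,u,\nabla u)$, and let $\xi_i$ be the variable standing for $\partial_{x_i}u$. Since $p<2^*$, elliptic regularity shows that $u$ is bounded and of class $H^2$ on $\operatorname{supp}\chi_R\times\omega$. Thus $\chi_R\partial_{x_j}u\in X_\eps$. Testing \eqref{LS} with this function and integrating by parts in $x_j$, we obtain
\begin{equation}\label{poho}
\eps^2F_{\eps,j}=\int\chi_R\Lambda_{x_j}+\int\Big(\Lambda\,\partial_j\chi_R-\partial_{x_j}u\sum_i\Lambda_{\xi_i}\partial_i\chi_R\Big).
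\end{equation}

The last integral is taken over $R/2\le|x|\le R$. There $|\nabla\chi_R|\le C/R$, and $\tilde u$ is exponentially small in $R$. By \eqref{est}, the $H^1$ and $L^p$ norms of $u$ on this region are $O(\eps^2)$, and so is $\eps^{-1}(\int T_x[u]dx)^{1/2}$, taken over the same values of $x$. Apart from the term $\eps^{-2}T_x$, the coefficients of $\Lambda$ are bounded. Using $\|\partial u\|_\eps\le C$ and H\"older's inequality, also for the nonnegative form $T_x$, we see that the last integral and its derivatives $\partial$ are $O(\eps^2/R)=o(\eps^2)$.

By \eqref{split}, the first integral in \eqref{poho} equals $\frac{\eps^2}2\int\chi_R\partial_jV|\nabla_yu|^2$, up to a term that is $O(\eps^3)$ in $C^1(\mathcal P)$. Since $\|u-\phi\|_{H^1}=O(\eps^2)$ and $|\nabla V|\le R^C$ on $\Sigma_\eps$,
\[
\chi_R\partial_jV\,\nabla_yu-\partial_jV\,\nabla_y\phi\to0\quad\text{in }L^2 .
\]
Recall that $\partial u\rightharpoonup\partial\phi$ and $\|\nabla e\|_2=1$. It follows that $\frac12\int\chi_R\partial_jV|\nabla_yu|^2\to\partial_{s_j}\cR$ in $C^1(\mathcal P)$.
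\end{proof}

\begin{lemma}\label{lem:nondeg}
Let $\eps$ be small. If $F_\eps(\nu,s)=0$ and $D_sF_\eps(\nu,s)$ is invertible, then $I''(u_\eps)$ has trivial kernel.
\end{lemma}

\begin{proof}
Let $I''(u_\eps)v=0$. Since $\langle\partial_{s_k}u_\eps,Z_j\rangle\to-c_\nu\delta_{jk}$, there is $\sigma\in\R^d$ such that $z=v-(D_su_\eps)\sigma$ is orthogonal to all $Z_j$. As $\mu_\eps=0$, equation \eqref{dLS} gives $\mathcal M_{u_\eps}(z,-(D_s\mu_\eps)\sigma)=0$. So $z=0$ and $(D_sF_\eps)\sigma=-\eps^{-2}G(D_s\mu_\eps)\sigma=0$. Thus $\sigma=0$ and $v=0$.
\end{proof}

\subsection{Localization of ground-states}

\begin{proposition}\label{prop:loc}
There is $s_*>0$ such that, for small $\eps$ and $\nu\in[\frac12,2]$, every positive action ground-state on $\Omega_\eps$ corresponds to $u_\eps(\nu,s)$ for some $s$ with $|s|<s_*$ and $F_\eps(\nu,s)=0$.
\end{proposition}

\begin{proof}
Consider a sequence $\eps\to0$, with $\nu$ convergent, and ground-states $u=ae+u^\perp\ge0$. The constants below do not depend on the sequence. Using $\tilde u$ with $s=0$ in \eqref{level}, we get
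\begin{equation}\label{upper}
\max_{\tau>0}I(\tau u)=I(u)\le\cS_0(\nu)+C\eps^2 .
\end{equation}
The Nehari identity then gives $\|u\|_\eps\le C$ and $\|u\|_p\ge1/C$. By \eqref{split}, for $\tau$ in a bounded set,
\begin{equation}\label{upper2}
I^0(\tau u)+\frac{\eps^2\tau^2}2\int V|\nabla_yu|^2\le\cS_0(\nu)+C\eps^2 .
\end{equation}

\noindent\emph{Step 1. Convergence up to translations.} By \eqref{perp}, for bounded $\tau$,
\[
I^0(\tau u)=I^0(\tau ae)+\tfrac12\tau^2\mathfrak q[u^\perp]+o(1).
\]
The maximum of $\tau\mapsto I^0(\tau ae)$ is at least $\cS_0(\nu)$. It is attained at some $\tau_a$, bounded away from $0$ and $\infty$. Thus \eqref{upper2} shows that $\|u^\perp\|_\eps\to0$ and that $\tau_aa$ is a minimizing sequence for the limit problem. The Nehari identity for $u$ gives $\tau_a\to1$. By Theorem \ref{thm:Q}, there are $s_\eps$ with $a(\cdot+s_\eps)-Q_\nu\to0$ in $H^1$.

\smallskip\noindent\emph{Step 2. A lower bound.} By the implicit function theorem, we can change $s_\eps$ by $o(1)$ and choose $\tau\to1$ so that $b=\tau a(\cdot+s_\eps)-Q_\nu$ is orthogonal to $Q_\nu^{p-1}$ and to all $\partial_jQ_\nu$. Let $\phi$ be centred at $s_\eps$, and put $r=\tau u-\phi$. By \eqref{perp} and Theorem \ref{thm:Q},
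\[
(I^0)'(\phi)r=-\tau\int\phi^{p-1}u^\perp\ge-C\eps\|u^\perp\|_\eps,\qquad
(I^0)''(\phi)[r,r]\ge c\big(\|b\|_{H^1}^2+\|u^\perp\|_\eps^2\big).
\]
The second-order Taylor remainder of $I^0$ is $o(\|r\|_{H^1}^2)$, uniformly in $\eps$. Hence $I^0(\tau u)\ge\cS_0(\nu)-C\eps^2$.

\smallskip\noindent\emph{Step 3. Conclusion.} Comparing with \eqref{upper2}, we get $\int V|\nabla_yu|^2\le C$. Since $V\to\infty$ at infinity, Step 1 shows that $\limsup|s_\eps|<s_*$, for a constant $s_*$ independent of the sequence. Another change of $s_\eps$ by $o(1)$ achieves $\langle u,Z_j\rangle=0$ for all $j$. Then $(u,0)$ solves \eqref{LS}, and the uniqueness in Proposition \ref{prop:LS} applies.
\end{proof}

From now on, $s_*$ is this constant. Suppose that, for all $\nu$ in a compact interval, $F_\eps(\nu,\cdot)$ has only one zero in $\{|s|\le s_*\}$, and that $D_sF_\eps$ is invertible there. Then Proposition \ref{prop:loc}, Lemma \ref{lem:nondeg} and the implicit function theorem show that the corresponding interval of frequencies $\lambda=\nu-\eps^{-2}$ is regular.

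\subsection{Explicit expressions for the mass}

\begin{lemma}\label{lem:mass}
Uniformly on $\mathcal P$,
\begin{equation}\label{mass}
\|u_\eps(\nu,s)\|_2^2=m_0\nu^\alpha+2\eps^2\big(\partial_\nu\cR(\nu,s)-\cB'(\nu)\big)+o(\eps^2).
\end{equation}
If $d=1$, then along any curve $s=s(\nu)$ on which $F_\eps=0$ and $\partial_sF_\eps\ne0$,
\begin{equation}\label{slope}
\frac d{d\nu}\|u_\eps(\nu,s(\nu))\|_2^2=\alpha m_0\nu^{\alpha-1}+o(1)-2\eps^2\frac{(\partial_\nu F_\eps)^2}{\partial_sF_\eps},
\end{equation}
where $o(1)$ is uniform on $\mathcal P$.
\end{lemma}

\begin{proof}
Write $u=u_\eps=\phi+b(x-s)e+u^\perp$. By \eqref{est} and \eqref{perp}, $\|u-\phi\|_{H^1}=O(\eps^2)$ and $\|u^\perp-\eps^2w\|_2=O(\eps^3)$. In particular,
\[
\|u\|_2^2=m_0\nu^\alpha+2\langle Q_\nu,b\rangle+O(\eps^4).
\]
Test \eqref{LS} with $\chi_R\partial_\nu\phi$, which is orthogonal to the $Z_j$ by parity. The term with $T$ vanishes, and $(I^0)'(\phi)\partial_\nu\phi=0$. Linearizing at $\phi$, we get
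\[
0=\langle\cL\partial_\nu Q_\nu,b\rangle-(p-1)\eps^2\int\phi^{p-2}w\,\partial_\nu\phi+\eps^2\int V\nabla_y\phi\cdot\nabla_y\partial_\nu\phi+o(\eps^2).
\]
Since $\cL\partial_\nu Q_\nu=-Q_\nu$, this reads $\langle Q_\nu,b\rangle=\eps^2(\partial_\nu\cR-\cB')+o(\eps^2)$. This proves \eqref{mass}.

Now let $d=1$ and $\mu=\mu_\eps=0$. Equation \eqref{dLS} becomes
\[
I''(u)\partial_\nu u=-u+(\partial_\nu\mu)Z_1,\quad I''(u)\partial_su=(\partial_s\mu)Z_1,\quad
\langle\partial_\nu u,Z_1\rangle=0,\quad\langle\partial_su,Z_1\rangle=-G .
\]
By the symmetry of $I''(u)$, we get $\langle u,\partial_su\rangle=-G\partial_\nu\mu=\eps^2\partial_\nu F_\eps$. Moreover, $s'=-\partial_\nu F_\eps/\partial_sF_\eps$, and $2\langle u,\partial_\nu u\rangle=\alpha m_0\nu^{\alpha-1}+o(1)$ by Proposition \ref{prop:LS}. The chain rule gives \eqref{slope}.
\end{proof}

\begin{remark}\label{rem:family}
Suppose that $V_t=V_0+tV_1$ satisfies $(H)$ uniformly for $|t|\le1$, and that $\Sigma_\eps$ does not depend on $t$. Then all estimates of this section, and the constant $s_*$, are uniform in $t$. For fixed $\eps$, the functional $I$ depends smoothly on $t$, so $F_\eps$ and its first derivatives are continuous in $(\nu,s,t)$.
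\end{remark}

\section{Stability transitions on convex domains}\label{sec:convex}

In this section $d=N-1$, $n=1$ and $p=2+4/d$. Hence $p<2^*$, $\alpha=0$ and $\cB(\nu)=\kappa\nu^2$.

Fix a smooth convex nondecreasing function $\varphi_1$ on $\R$, vanishing on $(-\infty,\frac12]$, with $\varphi_1(1)=1$. Fix also a smooth radial convex function $\varphi_2\ge0$ on $\R^d$, vanishing for $|x|\le1$ and at least $1$ for $|x|\ge2$. For a convex $V$ satisfying $(H)$, we take
\begin{equation}\label{convexdom}
\Omega_\eps=\Big\{(x,z)\in\R^d\times\R:\ \varphi_1\Big(\frac{|z|}{\eps r_0}+\frac{\eps^4}2V(x)\Big)+\varphi_2\Big(\frac xR\Big)<1\Big\}.
\end{equation}
The defining function is convex, with minimum $0$. For small $\eps$ it is smooth on $\{|x|<3R\}$, because its first term vanishes near $z=0$. So $\Omega_\eps$ is smooth, bounded and convex. It is contained in $\{|x|<2R,\ |z|<\eps r_0h(x)\}$ and coincides with this set over $\{|x|<R\}$. Hence it has the form \eqref{domain}.

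For $\ell>0$, define
\[
W(\ell)=\min_{s\in\R^d}\frac12\int_{\R^d}V(s+\ell x)Q_1(x)^2dx,\qquad\text{so that}\qquad W(\nu^{-1/2})=\min_s\cR(\nu,s).
\]
The integral is jointly convex in $(s,\ell)$, so $W$ is convex. No second directional derivative of $V$ vanishes identically, since $V\to\infty$. Therefore $D_s^2\cR$ is positive definite. It follows that the minimum point $s(\nu)$ is unique, $W$ is $C^1$, and $\frac d{d\nu}W(\nu^{-1/2})=\partial_\nu\cR(\nu,s(\nu))$.

\begin{proposition}\label{prop:convex}
Let $V$ be convex and satisfy $(H)$. For small $\eps$, the frequencies $\nu-\eps^{-2}$, $\nu\in[1,\frac32]$, form a regular interval for the domain \eqref{convexdom}, and \eqref{intro:mass} holds uniformly on it.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:force}, the symmetric part of $D_sF_\eps$ is positive definite on $\mathcal P$. Hence $F_\eps(\nu,\cdot)$ is injective, with invertible derivative. It has a zero by Proposition \ref{prop:loc}, so the interval is regular. By Lemma \ref{lem:force} again, this zero converges to $s(\nu)$, uniformly in $\nu$. Now \eqref{mass} gives \eqref{intro:mass}.
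\end{proof}

\subsection{Prescribing the potential energy}

\begin{lemma}\label{lem:wall}
Let $\cU:\R\to[0,\infty)$ be smooth, convex and nondecreasing, and affine with positive slope near $+\infty$. Assume that $\cU$ is constant near $-\infty$. Then there are convex potentials $V_A$ satisfying $(H)$ whose functions $W_A$ converge to $\cU$ in $C^1_{loc}(0,\infty)$ as $A\to\infty$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a mollification of $t\mapsto t_+$, smooth and convex with $t_+\le\varphi(t)\le(t+1)_+$. Write $x=(x_1,x')$, where $x'$ is absent if $d=1$, and set
\[
V_A(x)=e^{2A}\varphi(-x_1)+\frac2{m_0}\,\cU\Big(\frac{x_1}A\Big)+\frac{|x'|^2}A .
\]
This potential is convex and satisfies $(H)$. Fix $0<\ell_1<\ell<\ell_2$. By the decay of $Q_1$, for any fixed $c\in\R$ and $i=1,2$,
\begin{equation}\label{tail}
e^{2A}\int(c-A\ell_i-\ell x_1)_+Q_1^2\,dx=\exp\Big(2A\Big(1-\frac{\ell_i}\ell\Big)+o(A)\Big).
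\end{equation}

Take $s=(A\ell_2,0)$ in the definition of $W_A(\ell)$. The first term of $V_A$ contributes $o(1)$, by \eqref{tail}. The second contributes $\cU(\ell_2)+o(1)$, and the third $O(1/A)$. Hence $\limsup W_A(\ell)\le\cU(\ell_2)$.

For the lower bound, note that all three terms are nonnegative. If $s_1\le A\ell_1$, the contribution of the first tends to infinity by \eqref{tail}, uniformly in $s$. If $s_1\ge A\ell_1$, the second contributes at least $\cU(s_1/A)\ge\cU(\ell_1)$, by Jensen's inequality. Hence $\liminf W_A(\ell)\ge\cU(\ell_1)$.

Letting $\ell_1,\ell_2\to\ell$, we obtain $W_A\to\cU$ pointwise. As these functions are convex and $C^1$, the convergence holds in $C^1_{loc}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
By density, we may assume that $f$ is smooth. Put $g(\nu)=f(2\nu-2)$ for $\nu\in[1,\frac32]$, and $c=\frac{16}5\kappa$. On this interval,
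\[
c-2\kappa\nu\ge\frac\kappa5,\qquad \frac d{d\nu}\Big[\nu^{3/2}(c-2\kappa\nu)\Big]=\kappa\nu^{1/2}\Big(\frac{24}5-5\nu\Big)<0 .
\]
So, for a small fixed $\eta>0$, the expression
\[
2\nu^{3/2}\big(c-2\kappa\nu-\eta g(\nu)\big),\qquad \nu=\ell^{-2},
\]
is a positive function of $\ell\in[\sqrt{2/3},1]$ with positive derivative. It is therefore the restriction of $\cU'$, for some $\cU$ as in Lemma \ref{lem:wall}. By construction,
\[
\frac d{d\nu}\cU(\nu^{-1/2})-2\kappa\nu=-c+\eta g(\nu).
\]
Choose $A$ so large that $\frac d{d\nu}W_A(\nu^{-1/2})$ and $\frac d{d\nu}\cU(\nu^{-1/2})$ differ by less than $\eta\delta/2$ on $[1,\frac32]$. Apply Proposition \ref{prop:convex} with $V=V_A$. For small $\eps$,
\[
\left|\frac{\Theta(\nu-\eps^{-2})-\eps(m_0-2c\eps^2)}{2\eta\eps^3}-g(\nu)\right|<\delta\qquad\text{for all }\nu\in[1,\tfrac32].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
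Apply Theorem \ref{thm:convex} with $f(\tau)=\cos(2k\pi\tau)$ and $\delta=\frac12$. At the points $\tau_j=j/(2k)$, the mass is larger than $a+b/2$ for even $j$ and smaller than $a-b/2$ for odd $j$. By Sard's theorem, almost every $m\in(a-b/2,a+b/2)$ is a regular value of the $C^1$ function $\Theta$. For such $m$ and $1\le j\le2k$, let $\lambda^j$ be the first frequency corresponding to $(\tau_{j-1},\tau_j)$ at which $\Theta=m$. Then $(-1)^j\Theta'(\lambda^j)>0$, and this sign persists near $\lambda^j$. Theorem \ref{thm:VK} concludes the proof.
\end{proof}

\section{Stability transitions for $p<6$}\label{sec:sub}

We now take $d=1$, $n=N-1$ and $2<p<\min\{6,2^*\}$. Then $\alpha>0$, so the scaling term in \eqref{slope} is positive and of order one. To overcome it, we make $\partial_sF_\eps$ positive but very small at one point.

\subsection{Choice of the potential}

Let $\xi$ be a random variable with density $Q_1^2/m_0$. Up to a dilation, this density is a multiple of $\operatorname{sech}^{2\varrho}$, with $\varrho=2/(p-2)$. The characteristic function of the normalized density $\operatorname{sech}^{2\varrho}$ is
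\[
\frac{|\Gamma(\varrho+i\tau/2)|^2}{\Gamma(\varrho)^2}=\prod_{j\ge0}\Big(1+\frac{\tau^2}{4(\varrho+j)^2}\Big)^{-1}.
\]
The coefficient of $\tau^4$ in its logarithm is positive. Hence the fourth cumulant $\kappa_4=\mathbb E\xi^4-3(\mathbb E\xi^2)^2$ is positive.

The map $P\mapsto\mathbb EP(\cdot+\xi)$ is a bijection of the polynomials which preserves parity and leading terms. Define a polynomial $V_0$ of degree six by
\[
\mathbb EV_0'(s+\xi)=s^3+s^4+s^5 ,
\]
and set $V_t=V_0-tx^2/2$. We choose the constant term so that $V_t\ge0$ for $|t|\le1$. Then $(H)$ holds uniformly in $t$, and
\[
\partial_s\cR=\tfrac12m_0\nu^\alpha\,\Phi(\nu,s,t),\qquad \Phi(\nu,s,t)=\mathbb EV_0'(s+\xi/\sqrt\nu)-ts .
\]
The even part of $V_0'$ is $x^4-6(\mathbb E\xi^2)x^2$ plus a constant. Therefore
\begin{equation}\label{cusp}
\Phi(1,s,t)=s^3(1+s+s^2)-ts,\qquad \partial_\nu\Phi(1,0,t)=-\tfrac12\mathbb E[\xi V_0''(\xi)]=-2\kappa_4<0 .
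\end{equation}

\begin{lemma}\label{lem:cusp}
There are $\eta,t_0\in(0,\frac12)$ such that, on the set $|\nu-1|\le\eta$, $|s|\le s_*$, $|t|\le t_0$:
\begin{enumerate}
\item $\partial_\nu\Phi<0$ at every zero of $\Phi$;
\item $\partial_s\Phi>0$ at every zero with $t=-t_0$ or $\nu=1\pm\eta$;
\item $\Phi(1,0,t_0)=0$ and $\partial_s\Phi(1,0,t_0)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{cusp}, for small $\sigma>0$ we have $\partial_\nu\Phi\le-\kappa_4$ on the square $|\nu-1|,|s|\le\sigma$. At a zero in this square, $|\nu-1|\le C(|s|^3+|ts|)$, and hence
\[
\partial_s\Phi=3s^2-t+O(|s|^3+|ts|).
\]
Decreasing $\sigma$, we obtain $\partial_s\Phi\ge s^2+|t|/2$ at all such zeros with $t\le0$.

The function $\Phi(1,\cdot,0)$ vanishes only at $s=0$. So we may fix $\eta\le\sigma$ such that all zeros with $|\nu-1|\le\eta$, $|s|\le s_*$ and small $|t|$ have $|s|<\sigma$. This gives Item 1, and Item 2 for $t=-t_0$. If $t=0$ and $\nu=1\pm\eta$, the zeros have $s\ne0$, so $\partial_s\Phi>0$ there. By compactness, this persists for $|t|\le t_0$ with $t_0$ small. Item 3 follows from \eqref{cusp}.
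\end{proof}

\subsection{Proof of Theorem \ref{thm:sub}}

\noindent\emph{Step 1. The domains.} With $\varphi_1,\varphi_2$ as in Section \ref{sec:convex}, let
\[
\Sigma_\eps=\{(x,y):\varphi_1(|y|/r_0)+\varphi_2(x/R)<1\}.
\]
This set is smooth, convex and independent of $t$. It is mapped into itself when $x$ and $y$ are multiplied by two factors in $[0,1]$. Let $\Omega_\eps$ be given by \eqref{domain} with $V=V_t$, and let $K=\{(x,\eps y):(x,y)\in\Sigma_\eps\}$.

For small $\eps$ we have $1-\delta\le h\le1$ on $\{|x|\le2R\}$, so $(1-\delta)K\subset\Omega_\eps\subset K$. On the same set, $xh'<h$. This gives $\tau h(x)\le h(\tau x)$ for $0\le\tau\le1$, so $\Omega_\eps$ is star-shaped with respect to the origin.

\smallskip\noindent\emph{Step 2. Choice of $t$.} Consider the zeros of $F_\eps$ in the set of Lemma \ref{lem:cusp}. By that lemma, Lemma \ref{lem:force} and Remark \ref{rem:family}, there is $c>0$ such that, for small $\eps$:
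\begin{enumerate}
\item[(a)] $\partial_\nu F_\eps\le-c$ at every zero;
\item[(b)] $\partial_sF_\eps\ge c$ at every zero with $t=-t_0$ or $\nu=1\pm\eta$;
\item[(c)] $\partial_sF_\eps<0$ at some zero with $t=t_0$.
\end{enumerate}
Let $t_\eps$ be the least $t\in[-t_0,t_0]$ for which there is a zero with $\partial_sF_\eps\le\eps^3$. It exists by (c) and compactness, and $t_\eps>-t_0$ by (b).

Suppose that a zero with $t=t_\eps$ had $\partial_sF_\eps<\eps^3$. By (b), it would satisfy $|\nu-1|<\eta$. By (a), we could continue it to slightly smaller $t$, keeping $s$ fixed and adjusting $\nu$. This would contradict the minimality of $t_\eps$. Thus, for $t=t_\eps$, we have $\partial_sF_\eps\ge\eps^3$ at all zeros, with equality at some $(\nu_*,\bar s)$ with $|\nu_*-1|<\eta$. We fix $t=t_\eps$.

\smallskip\noindent\emph{Step 3. The transition.} For $|\nu-1|\le\eta$, the function $F_\eps(\nu,\cdot)$ has positive derivative at each of its zeros. So it has at most one zero, and exactly one by Proposition \ref{prop:loc}. The corresponding interval of frequencies is therefore regular.

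By \eqref{slope} and (b), $\Theta'>0$ at both of its endpoints when $\eps$ is small. At $\lambda_*=\nu_*-\eps^{-2}$, formula \eqref{slope} and (a) give
\[
\eps^{-n}\Theta'(\lambda_*)\le C-2c^2/\eps<0 .
\]
Since $\Theta'$ is continuous, Theorem \ref{thm:VK} yields an SUS-transition. This proves Item 1.

\smallskip\noindent\emph{Step 4. Energy ground-states.} Let $p\le2+4/N$. By Theorem \ref{thm:VK}, $U^{\lambda_*}$ is not an energy ground-state. By \eqref{upper}, $\cS(\lambda_*+\frac12)\le C\eps^n$, which is less than $c_*/3$ for small $\eps$. Lemma \ref{lem:nonunique} then provides two positive energy ground-states with the same mass and different frequencies. This proves Item 2. \qed

\begin{thebibliography}{99}\small
\bibitem{ACT} F. Agostinho, S. Correia, H. Tavares, Stability transitions of NLS action ground-states on metric graphs, arXiv:2506.23166.
\bibitem{ABC} A. Ambrosetti, M. Badiale, S. Cingolani, Semiclassical states of nonlinear Schr\"odinger equations, \emph{Arch. Ration. Mech. Anal.} 140 (1997).
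\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta, P.-D. Thizy, Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains, arXiv:2612.01713.
\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, AMS, 2003.
\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, Spectra of linearized operators for NLS solitary waves, \emph{SIAM J. Math. Anal.} 39 (2007).
\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong, Y. Zhou, Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains, arXiv:2611.39692.
\bibitem{Dov} S. Dovetta, Non-uniqueness of normalized ground states for nonlinear Schr\"odinger equations on metric graphs, arXiv:2409.04098.
\bibitem{DSTe} S. Dovetta, E. Serra, L. Tentarelli, Non-uniqueness of normalized NLS ground states on polygons with homogeneous Neumann boundary conditions, preprint.
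\bibitem{DST20} S. Dovetta, E. Serra, P. Tilli, Uniqueness and non-uniqueness of prescribed mass NLS ground states on metric graphs, \emph{Adv. Math.} 374 (2020).
\bibitem{DST23} S. Dovetta, E. Serra, P. Tilli, Action versus energy ground states in nonlinear Schr\"odinger equations, \emph{Math. Ann.} 385 (2023).
\bibitem{FM} G. Fibich, F. Merle, Self-focusing on bounded domains, \emph{Phys. D} 155 (2001).
\bibitem{FW} A. Floer, A. Weinstein, Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential, \emph{J. Funct. Anal.} 69 (1986).
\bibitem{FS} L. Friedlander, M. Solomyak, On the spectrum of the Dirichlet Laplacian in a narrow strip, \emph{Israel J. Math.} 170 (2009).
\bibitem{FHK} R. Fukuizumi, F. Hadj Selem, H. Kikuchi, Stationary problem related to the nonlinear Schr\"odinger equation on the unit ball, \emph{Nonlinearity} 25 (2012).
\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$, \emph{Adv. Math. Suppl. Stud.} 7A (1981).
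\bibitem{GSS} M. Grillakis, J. Shatah, W. Strauss, Stability theory of solitary waves in the presence of symmetry I, \emph{J. Funct. Anal.} 74 (1987).
\bibitem{JL} L. Jeanjean, S.-S. Lu, On global minimizers for a mass constrained problem, \emph{Calc. Var. Partial Differential Equations} 61 (2022).
\bibitem{Kwong} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, \emph{Arch. Ration. Mech. Anal.} 105 (1989).
\bibitem{LW} T.-C. Lin, J. Wei, Orbital stability of bound states of semiclassical nonlinear Schr\"odinger equations with critical nonlinearity, \emph{SIAM J. Math. Anal.} 40 (2008).
\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984).
\bibitem{NW} W.-M. Ni, J. Wei, On the location and profile of spike-layer solutions to singularly perturbed semilinear Dirichlet problems, \emph{Comm. Pure Appl. Math.} 48 (1995).
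\bibitem{NTV} B. Noris, H. Tavares, G. Verzini, Existence and orbital stability of the ground states with prescribed mass for the $L^2$-critical and supercritical NLS on bounded domains, \emph{Anal. PDE} 7 (2014).
\bibitem{Ohta} M. Ohta, Instability of bound states for abstract nonlinear Schr\"odinger equations, \emph{J. Funct. Anal.} 261 (2011).
\bibitem{PPVV} B. Pellacci, A. Pistoia, G. Vaira, G. Verzini, Normalized concentrating solutions to nonlinear elliptic problems, \emph{J. Differential Equations} 275 (2021).
\bibitem{Sha} J. Shatah, Stable standing waves of nonlinear Klein--Gordon equations, \emph{Comm. Math. Phys.} 91 (1983).
\bibitem{SS} J. Shatah, W. Strauss, Instability of nonlinear bound states, \emph{Comm. Math. Phys.} 100 (1985).
\bibitem{SCKB} S. Sinha, A. Yu. Cherny, D. Kovrizhin, J. Brand, Friction and diffusion of matter-wave bright solitons, \emph{Phys. Rev. Lett.} 96 (2006).
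\bibitem{SZ} L. Song, W. Zou, Sign-changing prescribed mass solutions with large energy for $L^2$-supercritical NLS on bounded domains and compact metric graphs, arXiv:2603.16730.
\end{thebibliography}

\end{document}
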